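\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]

\DeclareMathOperator{\maj}{maj}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{Short Proofs for Dualization in Lattices\\ Given by Their Irreducibles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babin and Kuznetsov proved that a monotone Boolean function on a lattice given by its
irreducible elements cannot be dualized in output polynomial time unless P = NP, and that
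duality over a distributive lattice can be tested in subexponential time. We give short
self-contained proofs of both theorems. The first is read off from two formulas for the
derivation operators of one formal context. The second follows, with a quasi-polynomial
bound, from a single halving lemma. The halving argument also extends to modular lattices,
a case that Babin and Kuznetsov left open.
\end{abstract}

\section{Introduction}

To dualize a monotone Boolean function on a finite lattice is to compute its maximal
0 values from its minimal 1 values. In the decision version both sets are given, and one asks
whether together they account for the whole lattice. For Boolean lattices this can be decided
in quasi-polynomial time~\cite{fk96}.

Babin and Kuznetsov~\cite{bk17} studied lattices given by their join- and meet-irreducible
elements, or equivalently by a formal context. Their main result is that dualization is then
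impossible in output polynomial time unless P = NP, and that the same holds for the enumeration
of minimal hypotheses, a problem from machine learning. Their second result is that duality over
a distributive lattice can be tested in time $2^{O(n^{0.67}\log^3 N)}$, where $n$ is the number
of join-irreducibles and $N$ is the number of given values.

In this paper we simplify the proofs of both results. For the first we write down a context in
which the concepts that refute duality are exactly the consistent sets of literals satisfying
a given CNF. For the second we show that, if duality fails, it is refuted by a majority vote
among the minimal 1 values lying below a certain meet of $O(\log N)$ lattice elements. These
elements come from a short explicit list, so one can try all choices in time $(nN)^{O(\log N)}$.
Apart from textbook facts on lattices, the only outside result we use is the NP-completeness of
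satisfiability~\cite{cook}.

Section~2 fixes the notation. Section~3 proves the intractability of dualization, and
Section~4 restates it for minimal hypotheses. Section~5 treats distributive lattices.
Section~6 carries the argument over to modular lattices; it is not needed for the theorems
of~\cite{bk17}.

\subsection{Related work}

The encoding of literals and clauses in Section~3 is that of~\cite{bk17}, and our contribution
there is to shorten the argument. The original reduction has an auxiliary positive example for
every clause. It analyzes minimal hypotheses through two propositions and two separate
implications, and then translates the outcome into the language of lattices. We drop the
auxiliary examples and put the negative examples into the lattice from the start. Rows and
columns then play symmetric roles, and one computation replaces these steps. Rudolph,
S\u{a}c\u{a}rea and Troanc\u{a}~\cite{rst15} used a context of a similar kind to show that it is
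NP-complete to decide whether some concept avoids prescribed objects and attributes. Their
problem does not impose property $(*)$ below, which is essential in dualization. Hardness
results for inputs that involve implication bases are given in~\cite{bk17,dn20,babin26};
we do not consider such inputs.

For distributive lattices, the proof in~\cite{bk17} combines a decomposition lemma, a
probabilistic inequality, a frequency bound and a recurrence from~\cite{fk96}.
Elbassioni~\cite{elb22} obtained the first quasi-polynomial bound,
$N^{o(\log N)}\,\mathrm{poly}(n)$, using three decomposition rules, balanced sets built from
frequent elements, and a pair of recurrences. His bound is sharper than ours, but our proof
needs no decomposition into subproblems and no recurrence. It adapts to downsets an idea from
Boolean duality: frequent vertices and private edges let one halve a hypergraph. This idea is
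due to Gaur~\cite{gaur} and to Boros and Makino~\cite{bm09}, and Gottlob and
Malizia~\cite{gm18} cast it as a guess of logarithmically many steps followed by one check.
For the present state of the Boolean case see~\cite{kkw26,egr26}.

The exchange property of irreducibles used in Section~6 goes back to Faigle and
Herrmann~\cite{fh81}. A logarithmic bound like that of Lemma~\ref{lem:cara} was proved for
atomistic modular lattices by Nourine and Vilmin~\cite{nv21}. We know of no earlier
quasi-polynomial duality test for modular lattices.

\section{Preliminaries}

All lattices are finite. Two antichains $\cA,\cB$ of a lattice $\cL$ have property $(*)$ if
\[
A\not\leq B\quad\text{for all } A\in\cA,\ B\in\cB. \tag{$*$}
\]

\begin{defn}
Let $\cA,\cB$ have property $(*)$. A \emph{witness} is an element $W\in\cL$ such that
$A\not\leq W$ for all $A\in\cA$ and $W\not\leq B$ for all $B\in\cB$. The antichains are
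\emph{dual} if there is no witness.
\end{defn}

Let $\cA^d$ be the set of maximal elements among those that lie above no member of $\cA$.
If $\cA$ is the set of minimal 1 values of a monotone function, then $\cA^d$ is its set of
maximal 0 values. Clearly, $\cA$ and $\cB$ are dual iff $\cB=\cA^d$.

We use the language of Formal Concept Analysis~\cite{gw}. A \emph{context} $\K=(G,M,I)$
consists of a set $G$ of objects, a set $M$ of attributes and a relation $I\subseteq G\times M$.
For a set $X$ of objects, $X'$ is the set of attributes shared by all of them. For a set $Y$ of
attributes, $Y'$ is the set of objects having all of them. A \emph{concept} is a pair $(X,Y)$
with $X'=Y$ and $Y'=X$; here $X$ is the \emph{extent} and $Y$ is the \emph{intent}. Ordered by
inclusion of extents, or by reverse inclusion of intents, the concepts form a lattice $\cL(\K)$.
An object $g$ defines the concept $\gamma g=(g'',g')$, and an attribute $m$ defines the concept
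$\mu m=(m',m'')$. For every concept $(X,Y)$,
\begin{equation}\label{eq:order}
\gamma g\leq (X,Y)\iff g\in X,\qquad\qquad (X,Y)\leq \mu m\iff m\in Y .
\end{equation}
In particular, $\gamma g\leq\mu m$ iff $gIm$.

Every join-irreducible of $\cL(\K)$ has the form $\gamma g$, and every meet-irreducible has the
form $\mu m$. The irreducibles and their order can be found in polynomial time. Conversely,
the join- and meet-irreducibles of any lattice, related by $\leq$, form a context for that
lattice~\cite{gw}. So the two ways of giving a lattice are interchangeable.

\medskip
\noindent{\bf Problem:} Dualization\\
\emph{INPUT:} A context $\K$ and an antichain $\cA$ of $\cL(\K)$.\\
\emph{OUTPUT:} The antichain $\cA^d$.

\medskip
\noindent{\bf Problem:} Duality\\
\emph{INPUT:} A context $\K$ and antichains $\cA,\cB$ of $\cL(\K)$ with property $(*)$.\\
\emph{QUESTION:} Is $\cB=\cA^d$?

\medskip
An algorithm runs in \emph{output polynomial time} if its running time is bounded by a
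polynomial in the combined size of its input and output.

\section{Dualization over concept lattices}

Let $f$ be a CNF in variables $x_1,\ldots,x_n$. Let $V$ be the set of all $2n$ literals, and
put $E_i=\{x_i,\neg x_i\}$. We regard the clauses $C_1,\ldots,C_k$ of $f$ as subsets of $V$.
After deleting redundant clauses we may assume that no clause contains another.

The context $\K_f$ has objects $V\cup\{e_1,\ldots,e_n\}$ and attributes
$V\cup\{c_1,\ldots,c_k\}$. Each cell of the following table states when the object has the
attribute.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & attribute $v\in V$ & attribute $c_j$\\
\hline
object $u\in V$ & $u\neq v$ & $u\notin C_j$\\
\hline
object $e_i$ & $v\notin E_i$ & never\\
\hline
\end{tabular}
\end{center}
Thus, for a set of objects $X\subseteq V$ and a set of attributes $Y\subseteq V$,
\begin{equation}\label{eq:der}
X'=(V\setminus X)\cup\{c_j\mid C_j\cap X=\emptyset\},\qquad
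Y'=(V\setminus Y)\cup\{e_i\mid E_i\cap Y=\emptyset\}.
\end{equation}
Put $\cA_f=\{\gamma e_1,\ldots,\gamma e_n\}$ and $\cB_f=\{\mu c_1,\ldots,\mu c_k\}$. These are
antichains, because the intents $V\setminus E_i$ are pairwise incomparable and so are the
extents $V\setminus C_j$. They have property $(*)$, because no $e_i$ has an attribute $c_j$.

\begin{thm}\label{thm:sat}
The antichains $\cA_f$ and $\cB_f$ have a witness if and only if $f$ is satisfiable.
\end{thm}

\begin{proof}
By~\eqref{eq:order}, a witness is a concept $(X,Y)$ with $X\subseteq V$ and $Y\subseteq V$.
By~\eqref{eq:der}, two subsets of $V$ form a concept $(X,Y)$ iff $Y=V\setminus X$, the set $X$
meets every $C_j$, and the set $Y$ meets every $E_i$. So witnesses correspond to the sets $X$ of
literals that meet every clause and contain no pair $\{x_i,\neg x_i\}$. Such a set exists iff
$f$ is satisfiable.
\end{proof}

\begin{cor}\label{cor:main}
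Duality is coNP-complete. Unless P = NP, Dualization has no output polynomial algorithm.
\end{cor}

\begin{proof}
A witness can be verified in polynomial time, so the first claim follows from
Theorem~\ref{thm:sat}. Suppose that some algorithm solves Dualization in output polynomial time.
Run it on $(\K_f,\cA_f)$ for the number of steps that its time bound allows for an output of the
size of $\cB_f$. This number is polynomial in the size of $f$. The run ends with output $\cB_f$
iff $\cA_f^d=\cB_f$, that is, iff $f$ is unsatisfiable.
\end{proof}

\section{Enumeration of minimal hypotheses}

Let the objects of a context $\K$ be split into positive examples $G_+$ and negative examples
$G_-$. Let $\K_+$ be the subcontext formed by the positive rows. A \emph{hypothesis} is an intent
$H$ of $\K_+$ such that $H\not\subseteq g'$ for all $g\in G_-$. The problem MHE of~\cite{bk17}
asks for all inclusion-minimal hypotheses. The problem AMH asks whether a given list of minimal
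hypotheses misses one.

\begin{prop}\label{prop:hyp}
The hypotheses are the intents of those concepts of $\K$ that lie above no $\gamma g$ with
$g\in G_-$.
\end{prop}

\begin{proof}
Both descriptions require $H'\subseteq G_+$. For such a set $H$, the sets $H'$ and $H''$ are the
same in $\K$ and in $\K_+$. So $H$ is an intent of one context iff it is an intent of the other.
\end{proof}

In $\K_f$ take $G_+=V$ and $G_-=\{e_1,\ldots,e_n\}$. By Proposition~\ref{prop:hyp}, the minimal
hypotheses are the intents of the members of $\cA_f^d$. By adding an unused variable we may
assume that $x_n$ occurs in no clause.

\begin{thm}\label{thm:amh}
The sets $H_j=C_j\cup\{c_j\}$, $1\leq j\leq k$, are minimal hypotheses. There is a further
minimal hypothesis if and only if $f$ is satisfiable.
\end{thm}

\begin{proof}
Since no clause contains another, \eqref{eq:der} gives $c_j''=(V\setminus C_j)'=H_j$. So $H_j$ is
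the intent of $\mu c_j$, and it is a hypothesis by $(*)$. A smaller intent omits $c_j$, so it is
contained in $C_j\subseteq e_n'$ and is not a hypothesis. Hence $\cB_f\subseteq\cA_f^d$. By
Theorem~\ref{thm:sat}, this inclusion is proper iff $f$ is satisfiable.
\end{proof}

\begin{cor}
AMH is NP-complete. Unless P = NP, MHE has no output polynomial algorithm.
\end{cor}

\begin{proof}
A hypothesis that contains no listed one is a certificate for AMH, and Theorem~\ref{thm:amh}
gives NP-hardness. An output polynomial algorithm for MHE would compute $\cA_f^d$ in output
polynomial time, and we conclude as in Corollary~\ref{cor:main}.
\end{proof}

\section{Dualization over distributive lattices}

By Birkhoff's theorem~\cite{g11}, a distributive lattice is isomorphic to the lattice of downsets
of its poset $\cP$ of join-irreducibles. We work with this representation, so the members of
$\cA$ and $\cB$ are downsets and the order is inclusion. Let $n=|\cP|\geq 1$ and
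$N=|\cA|+|\cB|$. In time bounds we assume $N\geq 2$.

\begin{defn}
For a downset $S$ put $\cA_S=\{A\in\cA\mid A\subseteq S\}$, and let $\maj(S)$ be the set of those
$p\in S$ that belong to at least $|\cA_S|/2$ members of $\cA_S$.
\end{defn}

The set $\maj(S)$ is a downset, since every member of $\cA_S$ that contains $p$ also contains all
elements below $p$. If $\cA_S=\emptyset$, then $\maj(S)=S$.

Let $\cT$ be the family consisting of $\cP$, the downsets $\{q\in\cP\mid q\not\geq p\}$ for
$p\in\cP$, and those sets $B\cup\{p\}$ with $B\in\cB$, $p\in\cP$ that are downsets. Then
$|\cT|\leq 1+n+n|\cB|$.

\subsection{Algorithm}

The algorithm takes the majority in every short intersection of members of $\cT$.

\begin{algorithm}[ht]
\caption{MajorityTest$(\cA,\cB,\cP)$}\label{alg}
\begin{algorithmic}[1]
\STATE $k\Leftarrow\lceil\log_2(|\cA|+1)\rceil$
\FORALL{$(T_1,\ldots,T_k)\in\cT^k$}
  \STATE $S\Leftarrow\cP\cap T_1\cap\ldots\cap T_k$
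  \IF{$\maj(S)$ is a witness}
    \RETURN $\maj(S)$
  \ENDIF
\ENDFOR
\RETURN ``dual''
\end{algorithmic}
\end{algorithm}

Its correctness rests on one lemma: whenever the majority differs from a minimal witness, we can
discard half of $\cA_S$ without losing that witness.

\begin{lem}\label{lem:half}
Let $W$ be a minimal witness, and let $S\supseteq W$ be a downset with $\maj(S)\neq W$. Then some
$T\in\cT$ satisfies $W\subseteq T$ and $|\cA_{S\cap T}|\leq|\cA_S|/2$.
\end{lem}

\begin{proof}
Suppose first that there is $p\in\maj(S)\setminus W$. Take $T=\{q\mid q\not\geq p\}$. It contains
$W$, because $W$ is a downset that omits $p$. At least half of the members of $\cA_S$ contain
$p$, and none of those is contained in $T$.

Otherwise $\maj(S)\subsetneq W$. Let $p$ be a maximal element of $W\setminus\maj(S)$. As
$\maj(S)$ is a downset, $p$ is maximal in $W$, so $W\setminus\{p\}$ is a downset. This downset
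contains no member of $\cA$ and is not a witness, so it lies in some $B\in\cB$. Take
$T=B\cup\{p\}=B\cup W$, which is a downset. By $(*)$, every member of $\cA$ contained in $T$
contains $p$. Since $p\in S\setminus\maj(S)$, fewer than half of the members of $\cA_S$ do so.
\end{proof}

\begin{thm}\label{thm:distr}
Algorithm~\ref{alg} tests duality over a distributive lattice in time $(nN)^{O(\log N)}$, and
hence in time $2^{O(n^{0.67}\log^3N)}$.
\end{thm}

\begin{proof}
If the antichains are dual, the algorithm says so. Otherwise fix a minimal witness $W$ and start
with $S=\cP$. As long as $\cA_S\neq\emptyset$ and $\maj(S)\neq W$, replace $S$ by $S\cap T$ with
$T$ from Lemma~\ref{lem:half}. This keeps $W\subseteq S$, and it stops after at most $k$ steps
because $|\cA|<2^k$. At the end either $\maj(S)=W$ or $\cA_S=\emptyset$. In the latter case
$\maj(S)=S$ contains no member of $\cA$, and it lies in no member of $\cB$ because it contains
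$W$. In both cases $\maj(S)$ is a witness. The algorithm tries this $S$, since a shorter sequence
can be padded with $\cP\in\cT$.

There are at most $(1+n+nN)^k=2^{O(\log n\log N+\log^2N)}$ iterations, each of which takes
polynomial time.
\end{proof}

To compute $\cA^d$, start with $\cB=\emptyset$. While the algorithm returns a witness, enlarge it
greedily to a maximal downset containing no member of $\cA$, and add the result to $\cB$. This
takes $|\cA^d|+1$ calls, so dualization is possible in output quasi-polynomial time.

\section{Dualization over modular lattices}

A lattice is \emph{modular} if $(D\vee U)\wedge V=D\vee(U\wedge V)$ whenever $D\leq V$. We use
Dedekind's isomorphism theorem~\cite{g11}: in a modular lattice, the map $Z\mapsto Z\wedge V$ is
an isomorphism of the interval $[U,U\vee V]$ onto $[U\wedge V,V]$. We also use the fact that every
element of a finite lattice is the meet of the meet-irreducibles above it.

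Let a modular lattice be given by a context $(G,M,I)$. Put $n=|G|+|M|\geq 2$ and
$h=\lfloor\log_2(n+1)\rfloor$. There are at most $n$ irreducibles of each kind. In a distributive
lattice the next lemma would hold with $1$ in place of $h$.

\begin{lem}\label{lem:cara}
If $Q$ is meet-irreducible and $Q\geq Z_1\wedge\ldots\wedge Z_r$, then $Q$ lies above the meet of
at most $h$ of the $Z_i$.
\end{lem}

\begin{proof}
We first show that, if $Q\geq U\wedge V$ and $Q\not\geq V$, then $Q\geq R\wedge V$ for some
meet-irreducible $R\geq U$. Put $D=Q\wedge V$. Since $Q$ is meet-irreducible in $[Q,Q\vee V]$,
the element $D$ is meet-irreducible in $[D,V]$. By modularity,
$(D\vee U)\wedge V=D\vee(U\wedge V)=D$. So $D$ is the meet in $[D,V]$ of the elements $R\wedge V$,
where $R$ ranges over the meet-irreducibles above $D\vee U$. One of these elements therefore
equals $D$, as required.

Now assume that no $Z_i$ can be omitted. For a nonempty set $J\subseteq\{1,\ldots,r\}$ put
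$U_J=\bigwedge_{i\in J}Z_i$ and $V_J=\bigwedge_{i\notin J}Z_i$. Then $Q\not\geq V_J$, so there is
a meet-irreducible $R_J\geq U_J$ with $Q\geq R_J\wedge V_J$. If $R_J=R_K$ and
$i\in J\setminus K$, then $Q\geq U_K\wedge V_J$, and $Z_i$ could be omitted. Hence the $R_J$ are
distinct, and $2^r-1\leq n$.
\end{proof}

Let $\cT$ consist of the top element, the meet-irreducibles and the upper neighbors of the
members of $\cB$. An upper neighbor of $B$ is the join of $B$ with a join-irreducible, so
$|\cT|\leq 1+n+n|\cB|$, and $\cT$ can be listed in polynomial time.

For an element $S$ put $\cA_S=\{A\in\cA\mid A\leq S\}$. If $\cA_S=\emptyset$, put $\maj(S)=S$.
Otherwise call $T$ \emph{heavy} if $|\cA_{S\wedge T}|>\frac{h}{h+1}|\cA_S|$, and let $\maj(S)$ be
the meet of all heavy meet-irreducibles. By the union bound, any $h+1$ or fewer heavy elements
lie above a common member of $\cA_S$.

\begin{lem}\label{lem:mod}
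Let $W$ be a minimal witness, and let $S\geq W$ satisfy $\cA_S\neq\emptyset$ and $\maj(S)\neq W$.
Then some $T\in\cT$ with $T\geq W$ is not heavy.
\end{lem}

\begin{proof}
Suppose not. Then all meet-irreducibles above $W$ are heavy, so $\maj(S)<W$. Choose a lower
neighbor $W_0\geq\maj(S)$ of $W$. By minimality of $W$ we have $W_0\leq B$ for some $B\in\cB$, and
then $B\wedge W=W_0$. By the isomorphism theorem, $T=B\vee W$ is an upper neighbor of $B$, so it
is heavy.

Choose a meet-irreducible $Q\geq B$ with $Q\not\geq T$. Then $Q\wedge T=B$. Since
$Q\geq W_0\geq\maj(S)$, Lemma~\ref{lem:cara} shows that $Q$ lies above a meet of at most $h$ heavy
elements. Some $A\in\cA_S$ lies below all of them and below $T$. Hence $A\leq Q\wedge T=B$,
contrary to $(*)$.
\end{proof}

\begin{thm}
Duality over a modular lattice given by a context can be tested in time
$(nN)^{O(\log n\log N)}$.
\end{thm}

\begin{proof}
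Run Algorithm~\ref{alg} with the new $\cT$ and $\maj$, with the top element in place of $\cP$,
with meets in place of intersections, and with $k=(h+1)\lceil\log_2(|\cA|+1)\rceil$. Each step
supplied by Lemma~\ref{lem:mod} multiplies $|\cA_S|$ by at most $h/(h+1)$, so $h+1$ steps reduce
it at least by half. The proof of Theorem~\ref{thm:distr} now shows that a witness is found if
one exists. There are $|\cT|^k$ iterations, each of which takes polynomial time.
\end{proof}

\section{Conclusion}

We have reproved the intractability of dualization and of minimal hypothesis enumeration by a
direct computation in one context. We have also derived the subexponential bound for distributive
lattices, in a stronger form, from one halving lemma. The same method gives a quasi-polynomial
bound for modular lattices, so duality over them is not coNP-hard unless every problem in NP can
be solved in quasi-polynomial time.

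We do not know whether the factor $\log n$ in the exponent is needed in the modular case. Nor do
we know whether the recent bound $N^{O(\sqrt{\log N/\log\log N})}\,\mathrm{poly}(n)$ for Boolean
lattices~\cite{egr26} extends to distributive ones.

\end{document}
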